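\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\eg}{{\underline{E}G}}
\newcommand{\gcw}{{$G$-$CW$}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}

\title[The optimal constant for Rips models]{The Optimal Constant for the
Rips Model of the Universal Space for Proper Actions of a Hyperbolic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal space for proper actions, Rips complex, hyperbolic group,
hyperbolic graph, four point condition, dismantlable graph}
\subjclass[2020]{20F67, 55R35, 57M07, 05C12}

\begin{document}

\begin{abstract}
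We show that the Rips complex $P_d$ of a $\delta$-hyperbolic group is a finite
model for the universal space $\eg$ for proper actions as soon as
$d\geq\max\{1,4\delta\}$, and that this bound is optimal up to one unit. For
every half-integer $\delta\geq1$ we construct a $\delta$-hyperbolic word metric
on a free group for which no $P_d$ with $1\leq d\leq4\delta-2$ is contractible.
As a corollary, the bound $4\delta$ in the contractibility lemma of Rips for
geodesic spaces is exactly optimal.
\end{abstract}

\maketitle

\section{Introduction}

This note determines, up to one unit, the scale from which the Rips complex of
a hyperbolic group is guaranteed to be a universal space for proper actions.
Hyperbolicity is measured by the four point condition of
Definition~\ref{def:hyp}. Word metrics take integer values, so the least
admissible $\delta$ always lies in $\frac12\ZZ$.

\begin{theo}\label{main}\leavevmode
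\begin{itemize}
\item[(a)] Let $G$ be a group which is $\delta$-hyperbolic with respect to a
finite generating set $S$, and let $d\geq\max\{1,4\delta\}$ be an integer. Then
the barycentric subdivision of the Rips complex $P_d(G,S)$ is a finite
\gcw-model for $\eg$. The same holds if the Cayley graph is instead assumed to
have $\delta$-slim triangles.
\item[(b)] For every $\delta\in\frac12\ZZ$ with $\delta\geq1$ there is a free
group $G$ with a finite generating set $S$ such that $G$ is $\delta$-hyperbolic
with respect to $S$, but $P_d(G,S)$ is not contractible for any integer $d$
with $1\leq d\leq4\delta-2$.
\end{itemize}
\end{theo}

Meintrup and Schick \cite{MS02} proved the conclusion of (a) for
$d\geq32\delta+20$; L\"uck's survey \cite[Theorem 4.16]{Lue05} records it for
$d\geq16\delta+8$. Hensel, Osajda and Przytycki \cite[Theorem 1.5]{HOP14}
obtained it for $d\geq8\delta+1$, with $\delta$ the slimness constant, and
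Varisco and Zaremsky \cite{VZ21} gave a Morse theoretic approach for large
scales. Without a group action, the bound $4\delta$ for geodesic spaces is due
to Rips \cite{Gro87}. Bauer and Roll \cite{BR22} proved the bound
$4\delta+2\nu$ for finite spaces of geodesic defect $\nu$; for graphs this is
$4\delta+1$. Part~(a) needs no new idea: we combine the estimate of Rips, in the
form found in \cite{BR22} and \cite{CCNV11}, with the fixed point theorem of
\cite{HOP14}.

The main contribution is part~(b). Cycles show that the coefficient of $\delta$
is at least~$2$, and we know of no earlier example that does better. Bauer and
Roll leave open whether their bound is tight for $\delta>0$. Our examples show
that its coefficient~$4$ cannot be lowered, and that the bound of Rips for
geodesic spaces cannot be improved at all (Corollary~\ref{geodesic}).

Theorem~\ref{main} leaves one scale undecided: for $\delta\geq1$ we do not know
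whether $d=4\delta-1$ always suffices. For $\delta=\frac12$ it does not, since
$\ZZ/5$ with generators $\pm1$ is $\frac12$-hyperbolic and its complex $P_1$ is
a circle. We make no claim of optimality for the slimness constant.

Let us fix the terminology; see \cite{Lue05} for background. A \gcw-complex is
a $CW$-complex on which $G$ acts by permuting the cells, in such a way that the
stabilizer of a cell fixes it pointwise. It is \emph{finite} if there are only
finitely many orbits of cells.

\begin{defn}
A \gcw-complex $P$ is a \emph{model for $\eg$} if all its stabilizers are
finite and $P^H$ is contractible for each finite subgroup $H\subset G$.
\end{defn}

In particular a model for $\eg$ is contractible, so none of the complexes in
Theorem~\ref{main}(b) is such a model.

\section{Hyperbolicity and the bound $4\delta$}

Graphs have no loops or multiple edges. Unless we say otherwise, a connected
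graph is regarded as the metric space formed by its vertices, with the path
metric $\dist$. Generating sets are finite, symmetric and do not contain the
identity $e$. A group $G$ with generating set $S$ carries the metric of its
Cayley graph, in which $g$ is adjacent to $gs$ for $s\in S$.

\begin{defn}
For a metric space $Y$ and $d>0$, the \emph{Rips complex} $P_d(Y)$ has as
simplices the nonempty finite subsets of $Y$ of diameter at most $d$. For a
group with generating set $S$ we write $P_d(G,S)$.
\end{defn}

\begin{defn}\label{def:hyp}
A metric space is \emph{$\delta$-hyperbolic} if all points $x,y,z,t$ satisfy
\begin{multline}\label{fourpoint}
\dist(x,y)+\dist(z,t)\\
\leq\max\{\dist(x,z)+\dist(y,t),\ \dist(x,t)+\dist(y,z)\}+2\delta.
\end{multline}
A graph has \emph{$\delta$-slim triangles} if in each geodesic triangle, every
vertex of one side is within distance $\delta$ of one of the other two sides.
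\end{defn}

A vertex $x$ of a graph is \emph{dominated} by a vertex $z\neq x$ if $x$ and
all its neighbours are equal or adjacent to $z$. A finite graph is
\emph{dismantlable} if its vertices can be listed as $x_1,\dots,x_n$ so that
each $x_i$ with $i<n$ is dominated in the subgraph induced on
$\{x_i,\dots,x_n\}$. We use the following result
\cite[Theorem 1.4]{HOP14}.

\begin{theo}[Hensel--Osajda--Przytycki]\label{hop}
Let $K$ be a finite flag simplicial complex with dismantlable $1$-skeleton, and
let $H$ be a group of automorphisms of $K$. Then $K^H$ is contractible.
\end{theo}

Both notions of hyperbolicity enter only through the next inequality.

\begin{lem}\label{basic}
Consider a connected graph which is $\delta$-hyperbolic or has $\delta$-slim
triangles, and put $k=\fl{2\delta}$. Let $z$ be a vertex on a geodesic $[x,p]$
and $s=\dist(x,z)$. Then every vertex $y$ satisfies
\[
\dist(y,z)\leq\max\{\dist(y,x)-s,\ \dist(y,p)-\dist(x,p)+s\}+k.
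\]
\end{lem}

\begin{proof}
By integrality it is enough to prove this with $2\delta$ in place of $k$. In
the $\delta$-hyperbolic case, apply \eqref{fourpoint} to
$\dist(y,z)+\dist(x,p)$. In the slim case, $z$ is within $\delta$ of a point
$u$ on $[x,y]$ or on $[p,y]$. If $u\in[x,y]$, then
\[
\dist(y,z)\leq\dist(y,x)-\dist(x,u)+\delta
\leq\dist(y,x)-\dist(x,z)+2\delta.
\]
If $u\in[p,y]$, the same estimate holds with $p$ in place of $x$.
\end{proof}

\begin{prop}\label{fixed}
Under the assumptions of Theorem~\ref{main}(a), the set $P_d(G,S)^H$ is
contractible for every finite subgroup $H\subset G$.
\end{prop}

\begin{proof}
Put $k=\fl{2\delta}$ and $s=\max\{k,1\}$, so that $s\geq k$ and $s+k\leq d$.
Let $r=\max_{h\in H}\dist(e,h)$. For $R\geq r+d$ consider
\[
B_R=\{x\in G\mid\dist(x,h)\leq R\text{ for all }h\in H\}.
\]
These sets are finite and $H$-invariant, contain $e$, and exhaust $G$. We claim
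that the $1$-skeleton of $P_d(B_R)$ is dismantlable. List $B_R$ in order of
non-increasing distance from $e$, and let $x\neq e$ be an element of $B_R$.

If $\dist(x,e)\leq d$, then $x$ and all later vertices are within $d$ of $e$,
so $e$ dominates $x$ among these vertices. Otherwise let $z\in[x,e]$ have
distance $s$ from $x$. Lemma~\ref{basic} gives
\[
\dist(h,z)\leq\max\{R-s,\ r+s\}+k\leq R\qquad(h\in H).
\]
Thus $z$ lies in $B_R$, and it comes later than $x$. If $y$ is $x$ or a later
vertex, and $\dist(y,x)\leq d$, then the same lemma gives
\[
\dist(y,z)\leq\max\{d-s,\ s\}+k\leq d.
\]
So $z$ dominates $x$, and the claim follows.

By Theorem~\ref{hop} each $P_d(B_R)^H$ is contractible. After barycentric
subdivision, $P_d(G,S)^H$ is a simplicial complex and is the increasing union
of these subcomplexes. Its homotopy groups therefore vanish, and it is
contractible.
\end{proof}

\section{Non-contractible Rips complexes below $4\delta$}

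We detect homology by a cross-polytope which contains a maximal simplex. This
is a familiar device, see for instance \cite{AA17,AV23}. The following version
behaves well under gluing.

\begin{defn}
Let $d>0$. A \emph{$d$-frame} in a metric space $Y$ consists of pairwise
distinct points $p^i,q^i$, indexed by a finite set $I$ with $|I|\geq2$, such
that
\begin{itemize}
\item[(F1)] $\dist(p^i,p^j)=d$, $\dist(p^i,q^j)\leq d$ and
$\dist(q^i,q^j)\leq d$ for all $i\neq j$;
\item[(F2)] every point of $Y\setminus\{p^i\mid i\in I\}$ has distance greater
than $d$ from some $p^i$.
\end{itemize}
\end{defn}

\begin{lem}\label{frame}
If $Y$ has a $d$-frame, then $P_d(Y)$ is not contractible.
\end{lem}

\begin{proof}
By (F1), the join of the $0$-spheres $\{p^i,q^i\}$ is a subcomplex of $P_d(Y)$.
It is a sphere of dimension $|I|-1$. Its fundamental cycle contains the simplex
$\{p^i\mid i\in I\}$ with coefficient $\pm1$. By (F2) this simplex is not a
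proper face of any simplex of $P_d(Y)$. Hence the cycle is not a boundary.
\end{proof}

\begin{lem}\label{gluing}\leavevmode
\begin{itemize}
\item[(a)] Let $Y$ be obtained from $\delta$-hyperbolic graphs $Y_1$ and $Y_2$
by identifying a vertex of $Y_1$ with a vertex of $Y_2$. Then $Y$ is
$\delta$-hyperbolic, and every $d$-frame in $Y_1$ or $Y_2$ is a $d$-frame
in $Y$.
\item[(b)] Let $Y$ be a finite connected $\delta$-hyperbolic graph. There is a
free group with a finite generating set whose Cayley graph is
$\delta$-hyperbolic and contains $Y$ isometrically, in such a way that every
$d$-frame in $Y$ is a $d$-frame in the Cayley graph.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $o$ be the common vertex, and take four points of $Y$. If three of them
lie in one piece and the fourth does not, replacing the fourth by $o$ changes
all three sums in \eqref{fourpoint} by the same amount. If two lie in each
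piece, the two largest sums are equal. This proves hyperbolicity. Given a
$d$-frame in $Y_1$, conditions (F1) and (F2) provide an index $i$ with
$\dist(o,p^i)\geq d$. Every point outside $Y_1$ then has distance greater than
$d$ from $p^i$. The case of $Y_2$ is symmetric.

(b) Choose a vertex $y_0$ of $Y$, let $G$ be the free group on the other
vertices, and identify $y_0$ with $e$. Since $Y$ is connected,
\[
S=\{x^{-1}y\mid x,y\text{ adjacent in }Y\}
\]
generates $G$. The Cayley graph is the union of the translates $gY$. Form a
bipartite graph $T$ with two vertices $g$ and $[g]$ for each $g\in G$, by
joining $[g]$ to $gy$ for every vertex $y$ of $Y$. Contracting the edges from
$[g]$ to $gy_0=g$ turns $T$ into the Cayley tree of the free basis, so $T$ is a
tree. Consequently the Cayley graph of $(G,S)$ is built from $Y$ by attaching
further copies of $Y$ one after another, each at a single vertex. No attachment
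changes earlier distances, and the assertion follows from (a).
\end{proof}

It remains to find finite graphs with frames, and this is the heart of the
matter.

\begin{prop}\label{graph}
Let $k\geq2$ and $d$ be integers with $k\leq d\leq2k-2$. Then there is a finite
connected $\frac k2$-hyperbolic graph $X=X(k,d)$ which has a $d$-frame.
\end{prop}

The vertices of $X$ will be vectors $u$ whose $i$-th coordinate measures how
close $u$ is to $p^i$. Such coordinates are suggested by the injective hull,
through which the bound of Rips was reproved in \cite{Lan13,LMO24}.
Hyperbolicity will come from a rule which forbids one coordinate to rise and
another to fall at full speed while both are small. The rule has a little
slack. We use the slack to keep the number of positive coordinates bounded
along paths, and to keep one coordinate negative, as (F2) demands.

Here is the construction. Put
\[
a=k-1,\qquad\eps=\frac1{4k},\qquad M=3^{2a/\eps},\qquad
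I=\ZZ/7\times\{0,1,\dots,4M\}.
\]
For $(\alpha,\mu),(\beta,\nu)\in I$ write $(\alpha,\mu)\to(\beta,\nu)$ if
$\beta-\alpha\in\{1,2,4\}$, or if $\alpha=\beta$ and $\mu<\nu$. For $i\neq j$
exactly one of $i\to j$ and $j\to i$ holds. Every residue modulo $7$ is a
difference of two elements of $\{1,2,4\}$. Therefore
\begin{equation}\label{tournament}
\#\{m\in I\mid m\to i\text{ and }m\to j\}>4M\qquad\text{for all }i,j\in I.
\end{equation}

Let $e_i$ be the standard basis vectors of $\RR^I$, let $\|\cdot\|$ be the
maximum norm, and set
\[
p^i=d\,e_i,\qquad q^i=-\tfrac14e_i,\qquad
\Phi(u)=\sum_{i\,:\,u_i>0}3^{u_i/\eps}.
\]
The vertices of $X$ are the vectors $u\in\RR^I$ with the following properties.
\begin{itemize}
\item[(V1)] Each $u_i$ lies in
$\{-\frac14\}\cup(\eps\ZZ\cap[0,a])\cup\{a+1,a+2,\dots,2a\}$.
\item[(V2)] $u_i+u_j\leq2a$ for all $i\neq j$.
\item[(V3)] $\Phi(u)\leq6M$.
\item[(V4)] Some coordinate of $u$ is negative, or $u$ is one of the $p^i$.
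\end{itemize}
There are finitely many vertices, and the $p^i$ and $q^i$ are among them. Note
that coordinates greater than $a$ are integers, and that a vertex has at most
one such coordinate. By (V3), a vertex has at most $2M$ positive coordinates.

Write $x^+=\max\{x,0\}$ for $x\in\RR$, and for $i\neq j$ put
\[
h_{ij}(u)=\begin{cases}u_i^+-u_j&\text{if }i\to j,\\
u_i-u_j^+&\text{if }j\to i.\end{cases}
\]
Two distinct vertices $u,v$ are adjacent if
\begin{itemize}
\item[(E1)] $\|u-v\|\leq1$, and
\item[(E2)] for all $i\neq j$ we have $h_{ij}(v)-h_{ij}(u)\leq1+\eps$ or
$u_i+v_j\geq a-1$.
\end{itemize}
This relation is symmetric because $h_{ji}=-h_{ij}$.

\begin{lem}\label{upper}
The graph $X$ is connected, and all vertices $u,v$ satisfy
\[
\big\lceil\|u-v\|\big\rceil\leq\dist(u,v)\leq
\max\big\{k,\big\lceil\|u-v\|\big\rceil\big\}.
\]
\end{lem}

\begin{proof}
The lower bound is immediate from (E1). Let $\ell$ denote the asserted upper
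bound. Call an index $i$ \emph{high} if $u_i>a$ or $v_i>a$; there are at most
two high indices. At most $4M$ indices have $u_i>0$ or $v_i>0$. So by
\eqref{tournament} we can choose an index $m$ such that $u_m\leq0$,
$v_m\leq0$, and $m\to i$ for every high $i$. The indices other than $m$ which
are not high will be called \emph{ordinary}. For an ordinary $i$ let
$c_i=\max\{u_i-\eps,v_i-\eps,0\}$.

Put $w^0=u$ and $w^\ell=v$. For integers $0<s<\ell$ define $w^s_m=-\frac14$
and
\begin{align*}
w^s_i&=\min\{u_i+s-\tfrac14,\ v_i+(\ell-s)-\tfrac14,\ c_i\}
&&(i\text{ ordinary}),\\
w^s_i&=\max\big\{u_i-s,\ v_i-(\ell-s),\
\min\{u_i+s,\,v_i+(\ell-s),\,a\}\big\}&&(i\text{ high}).
\end{align*}
Since $\ell\geq\|u-v\|$, the formula for high indices is also valid for $s=0$
and $s=\ell$. The definition is symmetric under exchanging $u$ with $v$ and $s$
with $\ell-s$. We show that the $w^s$ are vertices and that consecutive ones
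are equal or adjacent.

\smallskip
\emph{Step 1: condition (E1).} Both formulas are $1$-Lipschitz in $s$, so only
the first and the last step need attention, and only for indices which are not
high. The coordinate $m$ changes by at most $\frac14$ in these two steps and is
constant otherwise. For an ordinary $i$ we have
\[
v_i+(\ell-1)-\tfrac14\geq k-\tfrac32=a-\tfrac12\geq u_i-\tfrac12,
\]
and hence $u_i-\frac12\leq w^1_i\leq u_i+\frac34$. Thus an ordinary coordinate
changes by at most $\frac34$ in the first step, and by symmetry also in the
last step.

\smallskip
\emph{Step 2: $w^s$ is a vertex for $0<s<\ell$.} Condition (V4) is clear. The
ordinary coordinates of $w^s$ lie in $\eps\ZZ\cap[0,a]$, and the high ones lie
in $\eps\ZZ\cap[0,2a]$. Suppose that $w^s_i>a$. By symmetry we may assume that
$w^s_i=u_i-s$. Then $u_i>a$, so $w_i^s$ is an integer. Moreover Step~1 gives
$w^s_j\leq u_j+s$, so that $w^s_i+w^s_j\leq u_i+u_j\leq2a$ for all $j\neq i$.
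This proves (V1) and (V2). If $i$ is ordinary and $w^s_i>0$, then
$w^s_i\leq\max\{u_i,v_i\}-\eps$. Each high index contributes at most $M$ to
$\Phi(w^s)$. Therefore
\[
\Phi(w^s)\leq\tfrac13\big(\Phi(u)+\Phi(v)\big)+2M\leq6M,
\]
which is (V3).

\smallskip
\emph{Step 3: condition (E2).} Let $0\leq s<\ell$. We claim that for $i\neq m$
\begin{equation}\label{rise}
w^{s+1}_i>w^s_i+\eps\quad\Longrightarrow\quad
w^s_i\geq\min\{u_i+s-\tfrac14,\ a\}.
\end{equation}
This is obvious for $s=0$, so let $s>0$. Suppose first that $i$ is ordinary. We
have $w^{s+1}_i\leq c_i+\eps$ and $w^{s+1}_i\leq v_i+(\ell-s-1)$, also when
$s+1=\ell$. If the coordinate rises by more than $\eps$, then $w^s_i$ can
therefore equal neither the second nor the third entry of the minimum defining
it. So it equals the first. Now suppose that $i$ is high and $w^s_i<a$. Then
$w^s_i\geq\min\{u_i+s,v_i+(\ell-s)\}$. A rise is only possible if
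$w^s_i<v_i+(\ell-s)$, and then $w^s_i\geq u_i+s$. This proves \eqref{rise}. By
symmetry, for $j\neq m$,
\begin{equation}\label{fall}
w^s_j>w^{s+1}_j+\eps\quad\Longrightarrow\quad
w^{s+1}_j\geq\min\{v_j+(\ell-s-1)-\tfrac14,\ a\}.
\end{equation}

Assume that $h_{ij}(w^{s+1})-h_{ij}(w^s)>1+\eps$. Each of the two coordinates
contributes at most $1$ to this difference. So coordinate $i$ rises by more
than $\eps$, and coordinate $j$ falls by more than $\eps$.

Suppose that one of $i,j$ is $m$. Then we are in the first or the last step. If
the other index is ordinary, the difference is at most $\frac14+\frac34$ by
Step~1. If the other index is high, then by the choice of $m$ the coordinate
$m$ enters $h_{ij}$ only through its positive part, which is $0$ throughout. So
the difference is again at most~$1$. Both cases contradict our assumption.

Hence \eqref{rise} and \eqref{fall} apply. Since all coordinates are at least
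$-\frac14$ and $\ell\geq a+1$, they give
\[
w^s_i+w^{s+1}_j\geq\min\{u_i+v_j+\ell-\tfrac32,\ a-\tfrac14\}\geq a-1,
\]
as (E2) requires.
\end{proof}

Lemma~\ref{upper} determines all distances greater than $k$. For shorter
distances we need a better lower bound.

\begin{lem}\label{lower}
Let $y,t$ be vertices of $X$, and let $i\neq j$ be indices with
\[
\fl{t_i}-\fl{y_i}+\fl{y_j}-\fl{t_j}\geq k+1.
\]
Then $\dist(y,t)\geq k-2-\fl{y_i}-\fl{t_j}$.
\end{lem}

\begin{proof}
Let $y=w^0,w^1,\dots,w^\ell=t$ be a path, and put
\[
\theta=(y_i-\fl{y_i})+(t_j-\fl{t_j})<2.
\]
Suppose first that $w^s_i+w^{s+1}_j\geq a-1$ for some $s$. By (E1),
$w^s_i\leq y_i+s$ and $w^{s+1}_j\leq t_j+(\ell-s-1)$. Hence
\[
\ell\geq a-y_i-t_j>k-3-\fl{y_i}-\fl{t_j},
\]
and the assertion follows because $\ell$ is an integer.

Otherwise (E2) shows that $h_{ij}$ increases by at most $1+\eps$ in each step.
The function $h_{ij}$ replaces just one coordinate by its positive part, and
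doing so raises that coordinate by an amount between $0$ and $\frac14$. Thus
\begin{equation}\label{slow}
(1+\eps)\ell\geq h_{ij}(t)-h_{ij}(y)
\geq(t_i-y_i)+(y_j-t_j)-\tfrac14\geq k+\tfrac34-\theta.
\end{equation}
The right hand side exceeds $a-\frac14$, whereas $(1+\eps)(a-1)<a-\frac34$.
Hence $\ell\geq a=k-1$. This is enough unless $\fl{y_i}=\fl{t_j}=-1$. In that
case $y_i=t_j=-\frac14$ and $\theta=\frac32$. Now \eqref{slow} gives
$(1+\eps)\ell\geq a+\frac14>(1+\eps)a$, so $\ell\geq k$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{graph}]
Since $d\geq k$, Lemma~\ref{upper} shows that the $p^i$ and $q^i$ satisfy (F1).
A vertex $u$ other than the $p^i$ has a negative coordinate $u_i$, and then
$\dist(u,p^i)\geq d-u_i>d$. So we have a $d$-frame.

To verify hyperbolicity, let $x,y,z,t$ be vertices and put
\begin{gather*}
D=\dist(x,y)+\dist(z,t),\\
D_1=\dist(x,z)+\dist(y,t),\qquad D_2=\dist(x,t)+\dist(y,z).
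\end{gather*}
We have to show that $\max\{D_1,D_2\}\geq D-k$. By the triangle inequality,
$\frac12(D_1+D_2)$ is at least as large as each of $\dist(x,y)$ and
$\dist(z,t)$. We may therefore assume that both of these distances exceed $k$.

By Lemma~\ref{upper}, after exchanging $x$ and $y$ if necessary, there is an
index $i$ with $x_i-y_i>k$ and $\dist(x,y)=\lceil x_i-y_i\rceil$. Then $x_i>a$,
so $x_i$ is an integer. We treat $z$ and $t$ in the same way; these exchanges
at most swap $D_1$ and $D_2$. We obtain indices $i,j$ such that $x_i$ and $z_j$
are integers and
\[
D=x_i-\fl{y_i}+z_j-\fl{t_j}.
\]
The lower bound in Lemma~\ref{upper} gives
\[
D_2\geq x_i-\fl{t_i}+z_j-\fl{y_j}
=D-\big(\fl{t_i}-\fl{y_i}+\fl{y_j}-\fl{t_j}\big).
\]
If the bracket is at most $k$, we are done. Otherwise $i\neq j$, and
Lemma~\ref{lower} applies to $y$ and $t$. By (V2) we also have
$\dist(x,z)\geq x_i-z_i\geq x_i+z_j-2a$. Adding the two estimates, we get
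\[
D_1\geq x_i+z_j-2a+k-2-\fl{y_i}-\fl{t_j}=D-k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) The barycentric subdivision of a complex with a simplicial $G$-action is a
\gcw-complex. Its stabilizers are finite here, because $G$ acts freely on the
vertices of $P_d(G,S)$. There are finitely many orbits of simplices, because
every simplex of $P_d(G,S)$ has a translate in the finite ball of radius $d$
around $e$. The fixed point sets of finite subgroups are contractible by
Proposition~\ref{fixed}.

(b) For each integer $d$ with $2\leq d\leq4\delta-2$ put
$k=\lceil d/2\rceil+1$. Then $2\leq k\leq d\leq2k-2$ and $k\leq2\delta$. By
Proposition~\ref{graph}, the graph $X(k,d)$ is $\delta$-hyperbolic and has a
$d$-frame. For $d=1$ we use the cycle of length four, which is $1$-hyperbolic
and has a $1$-frame. Glue these finitely many graphs together at one vertex and
apply Lemma~\ref{gluing}. This yields a free group with a $\delta$-hyperbolic
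word metric that has a $d$-frame for every integer $d$ with
$1\leq d\leq4\delta-2$. Lemma~\ref{frame} completes the proof.
\end{proof}

The contractibility lemma of Rips states that $P_r(Y)$ is contractible if $Y$
is a $\delta$-hyperbolic geodesic space, $r>0$ and $r\geq4\delta$; see
\cite{Gro87} and \cite[Lemma 1]{BR22}. In this setting we can rescale, and the
gap of one unit disappears.

\begin{cor}\label{geodesic}
For all real numbers $\delta$ and $r$ with $0<r<4\delta$ there is a compact
$\delta$-hyperbolic geodesic space $Y$ such that $P_r(Y)$ is not contractible.
\end{cor}

\begin{proof}
Let $k\geq2$ and $d=2k-2$. Let $Y_k$ be the geometric realization of $X(k,d)$
with edges of length one. Each point of $Y_k$ is within $\frac12$ of a vertex.
Moving four points to nearest vertices changes each sum in \eqref{fourpoint} by
at most~$2$, so $Y_k$ is $\frac{k+4}2$-hyperbolic.

The $p^i$ and $q^i$ are still a $d$-frame in $Y_k$. Indeed, let $y$ be an
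interior point of an edge with endpoints $u,v$. Since $|I|>4M$, there is an
index $i$ with $u_i\leq0$ and $v_i\leq0$. Both $u$ and $v$ have distance at
least $d$ from $p^i$, so $\dist(y,p^i)>d$.

Now multiply the metric by $r/d$. The resulting space has an $r$-frame and is
$\frac r4\cdot\frac{k+4}{k-1}$-hyperbolic. For large $k$ this constant is less
than $\delta$, and Lemma~\ref{frame} applies.
\end{proof}

\end{document}
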